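\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Explicit exponents in Dahlberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poisson kernel of the domain above a graph with Lipschitz constant $M$ satisfies a reverse H\"older inequality with some exponent $2+\e$. In the plane, the supremum of the admissible $\e$ is $\pi/(2\arctan M)-1$, and wedges are extremal. We prove that in every higher dimension this supremum is at least one half of the planar value, so it is of order $1/M$ uniformly in the dimension. We also prove that it is always strictly smaller than the planar value. The lower bound comes from an explicit Bellman function of the gradient of the Green function, which is concave up to a null Lagrangian.
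\end{abstract}

\maketitle

\section{Introduction}

In \cite{Da1}, Dahlberg proved that the harmonic measure of a Lipschitz domain is absolutely continuous and that its density satisfies the reverse H\"older inequality with exponent $2$. Jerison and Kenig \cite{JK} derived this from the Rellich identity. Gehring's lemma \cite{Ge} raises the exponent to $2+\e$, and so the Dirichlet problem is solvable in $L^p$ for some $p<2$; see \cite{Da2,Ke2}. The number $\e$ obtained in this way depends on the dimension and on the Lipschitz constant through covering and Harnack chain arguments. In this paper we determine its optimal value up to a factor of $2$, and we show that the natural guess for the exact value is wrong.

We first fix the notation. Points of $\R^{n+1}$ are written as $(x,t)$, with $x\in\R^n$, and $\be=(0,1)$ is the vertical unit vector. Throughout, $M>0$ and
$$\alpha=\arctan M\in(0,\pi/2).$$
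For a Lipschitz function $\phi:\R^n\to\R$, let $\Omega_\phi=\{(x,t):t>\phi(x)\}$ and let $\sigma$ be the surface measure on its boundary. We write $\omega^A=k^A\sigma$ for the harmonic measure with pole $A$. We say that $\Omega_\phi$ has the property $(RH_q)$ if there is a constant $C$ such that, for all $x_0\in\R^n$ and $R>0$,
\begin{equation}\label{RH}
\int_{\Sigma}(k^A)^q\,d\sigma\le CR^{n(1-q)},
\end{equation}
where $\Sigma=\{(x,\phi(x)):|x-x_0|<R\}$ and $A=(x_0,\phi(x_0)+R)$. Since $\omega^A(\Sigma)$ is comparable to $1$, this is the usual reverse H\"older inequality. The object of our study is the critical exponent
$$q_n(M)=\sup\big\{q:\ \Omega_\phi\text{ has }(RH_q)\text{ whenever }\|\nabla\phi\|_\infty\le M\big\}.$$

For $n=1$, the conformal mapping approach of Kenig \cite{Ke1} gives
\begin{equation}\label{planar}
q_1(M)=1+\frac{\pi}{2\alpha}.
\end{equation}
The extremal domain is the wedge $\phi(x)=-M|x|$, whose Poisson kernel behaves like $|x|^{-2\alpha/(\pi+2\alpha)}$ near the vertex. Finer planar results can be found in \cite{BC}. Wedges exist in all dimensions, so $2<q_n(M)\le q_1(M)$. To the best of our knowledge, three questions have remained unanswered for $n\ge2$. What is the order of $q_n(M)-2$ as $M\to\infty$? Does $q_n(M)$ stay away from $2$ as $n\to\infty$? Is the wedge still the worst domain? Our main result answers all of them.

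\begin{theorem}\label{main}
For every $n\ge2$ and $M>0$,
\begin{equation}\label{mainin}
\frac32+\frac{\pi}{4\alpha}\le q_n(M)<1+\frac{\pi}{2\alpha}.
\end{equation}
Equivalently, $\frac12\big(q_1(M)-2\big)\le q_n(M)-2<q_1(M)-2$.
\end{theorem}

The product $M(q_1(M)-2)$ tends to $\pi/2$ as $M\to0$ and to $2/\pi$ as $M\to\infty$. Hence $q_n(M)-2$ is comparable to $1/M$, with absolute constants, for all $n$ and $M$. We do not determine the exact value of $q_n(M)$.

The constant in \eqref{RH} is allowed to depend on $n$. Behind the lower bound in \eqref{mainin}, however, there is an inequality in which the dimension does not appear at all. Suppose that $\phi$ has period $L$ in each variable. Put $Q=[0,L)^n$ and let $\Gamma$ be the part of the graph lying over $Q$. Let $G_\phi$ be the Green function with pole at infinity: it is harmonic in $\Omega_\phi$, it vanishes on and below the graph, and $G_\phi-t$ is bounded in $\Omega_\phi$. The measure $\omega_\phi=\Delta G_\phi$ is the harmonic measure with pole at infinity.

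\begin{theorem}\label{periodic}
Let $\phi$ be periodic and $M$-Lipschitz, and let $2<q<\frac32+\frac{\pi}{4\alpha}$. Then $\omega_\phi=k_\phi\sigma$, where
\begin{equation}\label{perin}
\frac1{|Q|}\int_\Gamma k_\phi^q\,d\sigma\le\Big(\cos\big((2q-3)\alpha\big)\Big)^{-(q-1)/(2q-3)}.
\end{equation}
\end{theorem}

As $q\downarrow2$, the right-hand side tends to $\sqrt{1+M^2}$, which is the bound supplied by the Rellich identity. Related dimension-free $L^2$ estimates on periodic graphs were obtained by Agrawal and Alazard \cite{AA}, who also treat the exponents $1<p<2$ in the plane.

The strict inequality in \eqref{mainin} is not due to some exceptional domain. Let $\mathcal L$ be the complete metric space of $M$-Lipschitz, $\Z^2$-periodic functions on $\R^2$, with the uniform distance.

\begin{theorem}\label{generic}
For every $M>0$ there is an exponent $q$ with $2<q<1+\frac{\pi}{2\alpha}$ such that $\{\phi\in\mathcal L:k_\phi\in L^q(\Gamma,\sigma)\}$ is of the first category in $\mathcal L$.
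\end{theorem}

Our proofs use the Bellman function method of Burkholder \cite{Bu} and of Nazarov, Treil and Volberg \cite{NTV}. The study of convex and concave functions of a harmonic gradient goes back to Stein and Weiss \cite{SW}, and our special function is a modification of the one used by Pichorides \cite{Pi}. The main new point is that concavity is required only up to a term whose integral against $G_\phi$ vanishes. Theorem \ref{generic} follows an idea of Wolff \cite{Wo}: one finds a small perturbation of a flat boundary which violates a planar identity, and repeats it on smaller and smaller scales. In a linear setting, a Bellman function is combined with high-frequency modulation in the recent study \cite{VR} of the vector Riesz transform.

Section \ref{sec2} contains the proof of Theorem \ref{periodic}. In Section \ref{sec3} we remove the periodicity and give an application to boundary value problems. Section \ref{sec4} is devoted to Theorem \ref{generic} and to the upper bound in \eqref{mainin}.

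\section{The proof of Theorem \ref{periodic}}\label{sec2}

\subsection{Description of the method}
We begin with the basic properties of $G_\phi$, in the generality needed later. Put $\ell_\xi(x,t)=t-\xi\cdot x$, and let $\phi$ be a Lipschitz function such that $\phi(x)-\xi\cdot x$ is bounded. Then $\Omega_\phi$ lies in a half-space, so bounded harmonic functions on it obey the maximum principle. Define $G_\phi$ on $\Omega_\phi$ by subtracting from $\ell_\xi$ the bounded harmonic function with the same boundary values, and put $G_\phi=0$ elsewhere. This is the only continuous function which vanishes off $\Omega_\phi$, is harmonic in $\Omega_\phi$, and differs there from $\ell_\xi$ by a bounded amount. By the maximum principle, $G_\phi$ is positive in $\Omega_\phi$ and decreases when $\phi$ increases. Consequently,
\begin{equation}\label{sandwich}
G_\phi(Z-\delta\be)\le G_{\tilde\phi}(Z)\le G_\phi(Z+\delta\be)\qquad\text{if }\|\tilde\phi-\phi\|_\infty\le\delta .
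\end{equation}
The function $G_\phi$ is subharmonic in $\R^{n+1}$, so $\omega_\phi=\Delta G_\phi$ is a positive measure on the graph. By \eqref{sandwich}, uniform convergence of the graphs implies vague convergence of these measures.

If $\phi(x)-\xi\cdot x$ is smooth and periodic, then $G=G_\phi$ is smooth up to the boundary, and $h=\partial_tG$ is positive there by Hopf's lemma. On the boundary we have
\begin{equation}\label{bdry}
\nabla G=h\,(-\nabla\phi,1),\qquad d\omega_\phi=|\nabla G|\,d\sigma=\frac{|\nabla G|^2}{h}\,dx .
\end{equation}

Now let $\phi$ be smooth, periodic and $M$-Lipschitz. The bounded harmonic field $\nabla G$ takes values in the convex hull of its boundary values. By \eqref{bdry}, this hull is a compact subset of the cone
$$\C_M=\{v=(v',v_t)\in\R^n\times\R:\ v_t>0,\ |v'|\le Mv_t\}.$$
Expanding $G-t$ in a Fourier series above the graph, we see that $\nabla G-\be$ and $H=D^2G$ decay exponentially as $t\to\infty$. Let $D$ be the part of $\Omega_\phi$ lying over $Q$, and let $U$ be smooth in a neighborhood of $\C_M$. Green's formula, applied to $G$ and $U(\nabla G)$, gives
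\begin{equation}\label{green}
\int_\Gamma U(\nabla G)\,d\omega_\phi=|Q|\,U(\be)+\int_D G\sum_{i=1}^{n+1}D^2U(\nabla G)[H_i]\,dx\,dt .
\end{equation}
Here $H_1,\dots,H_{n+1}$ are the columns of $H$, and $D^2U(v)[\zeta]$ is the Hessian quadratic form evaluated at $\zeta$.

For $r>1$, $v\in\C_M$ and $\zeta\in\R^{n+1}$, set
$$N(v)[\zeta]=|v|^{r-5}\Big((r-1)|v|^2(v\cdot\zeta)(\be\cdot\zeta)-(r-3)v_t(v\cdot\zeta)^2-v_t|v|^2|\zeta|^2\Big).$$
We look for a function $U$ with the following three properties.

\smallskip
$1^\circ$ (Normalization) $U(\be)=1$.

$2^\circ$ (Lower bound) There is $\kappa>0$ such that $U(v)\ge\kappa|v|^r$ on $\C_M$.

$3^\circ$ (Concavity up to $N$) There is a constant $m$ such that $D^2U(v)[\zeta]\le mN(v)[\zeta]$ for all $v\in\C_M$ and $\zeta\in\R^{n+1}$.
\smallskip

\begin{lemma}\label{method}
If $U$ satisfies $1^\circ$, $2^\circ$ and $3^\circ$, then every periodic $M$-Lipschitz function $\phi$ satisfies $\omega_\phi=k_\phi\sigma$ with $\int_\Gamma k_\phi^{r+1}d\sigma\le|Q|/\kappa$.
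\end{lemma}

\begin{proof}
Assume first that $\phi$ is smooth. Write $v=\nabla G$ and $h=v\cdot\be$, and consider the vector field
$$Y=|v|^2H\be-(Hv\cdot\be)\,v-h\,Hv+(Hv\cdot v)\,\be .$$
Since $H$ is symmetric,
\begin{equation}\label{Yprod}
Y\cdot v=0,\qquad Y\cdot Hv=|v|^2\,Hv\cdot H\be-h|Hv|^2 .
\end{equation}
Put $X=D^3G(v,v,\be)$, and let $|H|$ be the Hilbert--Schmidt norm. Since $G$ is harmonic,
\begin{align*}
\dv\big(|v|^2H\be\big)&=2Hv\cdot H\be, & \dv\big((Hv\cdot\be)v\big)&=X+Hv\cdot H\be,\\
\dv\big(h\,Hv\big)&=Hv\cdot H\be+h|H|^2, & \dv\big((Hv\cdot v)\be\big)&=X+2Hv\cdot H\be .
\end{align*}
Thus $\dv Y=2Hv\cdot H\be-h|H|^2$. Using \eqref{Yprod} and $\nabla|v|^{r-3}=(r-3)|v|^{r-5}Hv$, we obtain
\begin{align*}
\dv\big(|v|^{r-3}Y\big)&=|v|^{r-5}\Big((r-1)|v|^2Hv\cdot H\be-(r-3)h|Hv|^2-h|v|^2|H|^2\Big)\\
&=\sum_iN(v)[H_i].
\end{align*}
As $Y\cdot\nabla G=0$, it follows that $G\sum_iN(v)[H_i]=\dv(G|v|^{r-3}Y)$. The field $G|v|^{r-3}Y$ is periodic, vanishes on the graph and tends to $0$ as $t\to\infty$. Therefore
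\begin{equation}\label{null}
\int_DG\sum_iN(\nabla G)[H_i]\,dx\,dt=0 .
\end{equation}
By $3^\circ$ and \eqref{null}, the last integral in \eqref{green} is nonpositive. Then $1^\circ$, $2^\circ$ and \eqref{bdry} give $\kappa\int_\Gamma k_\phi^{r+1}d\sigma\le|Q|$.

For a general $\phi$, take its mollifications $\phi_j$. Put $q=r+1$ and $J_j=(1+|\nabla\phi_j|^2)^{1/2}$, and regard $k_{\phi_j}$ as a function of $x$. The functions $f_j=k_{\phi_j}J_j^{1/q}$ satisfy $\int_Qf_j^q\,dx\le|Q|/\kappa$, so a subsequence converges weakly in $L^q(Q)$ to some $f$. Moreover, $J_j\to J=(1+|\nabla\phi|^2)^{1/2}$ boundedly and almost everywhere. Along the subsequence, the densities $k_{\phi_j}J_j$ therefore converge weakly to $fJ^{1-1/q}$. Hence $\omega_\phi=fJ^{-1/q}\sigma$, and $\int_\Gamma k_\phi^q\,d\sigma=\int_Qf^q\,dx\le|Q|/\kappa$.
\end{proof}

Here is an informal explanation of the role of $N$; it is not used in the proofs. Let $\theta$ be the angle between $v$ and $\be$. In the plane, $H^2$ is a multiple of the identity, so any harmonic $U$ makes the last term in \eqref{green} vanish. The choice $U=|v|^r\cos r\theta$ leads to \eqref{planar}. In high dimensions, the square of a symmetric traceless matrix can be almost of rank one. A pointwise bound on the integrand in \eqref{green} which is uniform in $n$ would thus force $U$ to be concave. This is impossible for a positive function which is homogeneous of degree $r>1$. The form $N$ is positive in the radial direction and negative in all angular directions, so \eqref{null} lets us pay for the radial convexity of $U$ with additional angular concavity. The cost is that $U$ must vanish at a smaller angle. Geometrically, \eqref{null} is an integration by parts on the level surfaces of $G$, involving their first Newton tensor (cf.\ \cite{Re}).

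\subsection{The special function}
Fix $q$ as in Theorem \ref{periodic}, and put
$$\e=q-2,\qquad r=1+\e,\qquad\lambda=1+2\e .$$
The assumption on $q$ says that $\e>0$ and $\lambda\alpha<\pi/2$. Define
\begin{equation}\label{defU}
U(v)=\Big(\re\,(v_t+i|v'|)^\lambda\Big)^{r/\lambda}=|v|^ru(\theta),\qquad u(\theta)=(\cos\lambda\theta)^{r/\lambda},
\end{equation}
where $\theta=\arctan(|v'|/v_t)$. For $v_t>0$, the function $s\mapsto\re(v_t+is)^\lambda$ is even and real analytic. Hence $U$ is smooth in the open cone $\{\theta<\pi/(2\lambda)\}$, which contains $\C_M$. It satisfies $1^\circ$, and it satisfies $2^\circ$ with $\kappa=u(\alpha)$.

To verify $3^\circ$, we introduce
$$\theta_*=\frac{\pi}{4\lambda},\qquad\mu=\frac{2u(\theta_*)}{\cos\theta_*},\qquad T=\tan\lambda\theta,\qquad w=\frac{\mu\cos\theta}{u(\theta)}-1 .$$
Differentiation gives
\begin{equation}\label{deru}
u'=-rTu,\qquad u''+ru=-r\e(2+T^2)u .
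\end{equation}

\begin{lemma}\label{elem}
For $0<\theta<\pi/(2\lambda)$ we have

(i) $w>0$ and $w(1+T^2-w)\ge T^2$;

(ii) $\e(1+w)\tan\theta\le T-\tan\theta$.
\end{lemma}

\begin{proof}
(i) The logarithmic derivative of $\cos\theta/u(\theta)$ is $rT-\tan\theta>0$. Thus $w$ is increasing, and $\mu\le2$. On the other hand,
$$\frac{1+w}{1+T^2}=\mu\cos\theta\,(\cos\lambda\theta)^{2-r/\lambda}$$
is decreasing. At $\theta=\theta_*$ we have $w=T^2=1$. Therefore $T^2\le w\le1$ for $\theta\le\theta_*$, and $1\le w\le T^2$ for $\theta\ge\theta_*$. In both cases $w>0$ and
$$w(1+T^2-w)-T^2=(w-1)(T^2-w)\ge0 .$$

(ii) Let $y=2\e\theta\in(0,\pi/2)$. The left-hand side equals $\e\mu\sin\theta/u$, and the right-hand side equals $\sin y/(\cos\theta\cos\lambda\theta)$. Since $\e\mu\sin\theta\cos\theta\le y$, it suffices to show that
$$(\cos\lambda\theta)^{-\e/\lambda}\sin y\ge y .$$
From $\cos s\le e^{-s^2/2}$ on $[0,\pi/2]$ and $\lambda\ge2\e$, we get $(\cos\lambda\theta)^{-\e/\lambda}\ge e^{y^2/4}$. Finally,
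$$e^{y^2/4}\,\frac{\sin y}{y}\ge\Big(1+\frac{y^2}4+\frac{y^4}{32}\Big)\Big(1-\frac{y^2}6\Big)=1+\frac{y^2}{192}\big(16-2y^2-y^4\big)\ge1,$$
because $y^2<3$.
\end{proof}

\begin{lemma}\label{concave}
The function $U$ satisfies $3^\circ$ with $m=\mu r\e$.
\end{lemma}

\begin{proof}
By homogeneity and continuity, we may assume that $|v|=1$ and $\theta>0$. Let $v_\theta$ be the unit vector at $v$ in the direction of increasing $\theta$, so that $\be=\cos\theta\,v-\sin\theta\,v_\theta$. Write $\zeta=av+bv_\theta+\zeta'$, where $\zeta'$ is orthogonal to $v$ and $v_\theta$. Then
$$N(v)[\zeta]=\cos\theta\,\big(a^2-b^2-|\zeta'|^2\big)-\e\sin\theta\,ab .$$
The formula for the Hessian in spherical coordinates reads
$$D^2U(v)[\zeta]=r\e u\,a^2+2\e u'\,ab+(u''+ru)\,b^2+(ru+u'\cot\theta)\,|\zeta'|^2 .$$
Put $\gamma=\frac12\e(1+w)\tan\theta$. Using \eqref{deru} and $\mu\cos\theta=(1+w)u$, we obtain
\begin{align*}
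\frac{mN(v)[\zeta]-D^2U(v)[\zeta]}{r\e u}&=wa^2+2(T-\gamma)ab+(1+T^2-w)b^2\\
&\quad+\frac{T\cot\theta-1-\e(1+w)}{\e}\,|\zeta'|^2 .
\end{align*}
By Lemma \ref{elem}(ii), the coefficient of $|\zeta'|^2$ is nonnegative and $0\le\gamma\le T$. By Lemma \ref{elem}(i), we then have $w>0$ and $w(1+T^2-w)\ge(T-\gamma)^2$. So the quadratic form in $a$ and $b$ is nonnegative as well.
\end{proof}

Since $r=q-1$ and $\lambda=2q-3$, Lemmas \ref{method} and \ref{concave} yield \eqref{perin}. This proves Theorem \ref{periodic}.

\section{Localization: the lower bound in Theorem \ref{main}}\label{sec3}

Let $n\ge2$. Denote by $g_A$ the Green function of $\Omega_\phi$ with pole $A$, extended by zero, so that $\Delta g_A=\omega^A-\delta_A$ in $\R^{n+1}$. We compare harmonic measures by means of the following observation.

\begin{lemma}\label{compare}
Let $O\subset\R^{n+1}$ be open. Suppose that $g_1\le g_2$ are continuous in $O$, harmonic in $O\cap\Omega_\phi$, and zero on $O\setminus\Omega_\phi$. Then $\Delta g_1\le\Delta g_2$ in $O$, in the sense of distributions.
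\end{lemma}

\begin{proof}
The difference $g_2-g_1$ is nonnegative, and it is harmonic wherever it is positive. Hence it is subharmonic.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{mainin}]
Let $\phi$ be $M$-Lipschitz and let $2<q<\frac32+\frac\pi{4\alpha}$. Choose $\eta\in(0,1/2)$ so small that $q<\frac32+\pi/(4\arctan(M+\eta))$. Below, $c$ and $C$ denote positive constants depending only on $n$, $M$ and $q$. After a translation and a dilation, it is enough to prove \eqref{RH} for $x_0=0$, $\phi(0)=0$ and $R=1$, so that $A=\be$.

Let $\tau$ be the $8$-periodic function equal to $s$ on $[-2,2]$ and to $4-s$ on $[2,6]$. Put $f(x)=(\tau(x_1),\dots,\tau(x_n))$ and
$$\tilde\phi(x)=\phi(f(x))-\eta\,(|f(x)|-1)_+ .$$
This function is periodic and $(M+\eta)$-Lipschitz. It equals $\phi$ for $|x|\le1$, does not exceed $\phi$ for $|x|\le2$, and equals $\phi-\eta$ for $|x|=2$. Since $\tilde\phi\le2\sqrt nM$, we have $G_{\tilde\phi}\ge t-2\sqrt nM$. Harnack's inequality along vertical segments then gives $G_{\tilde\phi}\ge c$ on
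$$K=\{(x,t):|x|\le2,\ \tilde\phi(x)+\eta\le t\le\phi(x)+2\}.$$

Let $B$ be the closed ball with center $A$ and radius $1/(2+2M)$. On $B$ we have $|x|\le1/2$ and $1/2\le t-\phi(x)\le3/2$, so $B\subset K$. Outside the interior of $B$ we have $g_A\le C$, by comparison with the Newtonian kernel. Consider
$$V=\{(x,t):|x|<2,\ \phi(x)<t<\phi(x)+2\}\setminus B .$$
Both $g_A$ and $G_{\tilde\phi}$ are harmonic in $V$. Each point of $\partial V$ lies either in $K$ or on the graph of $\phi$, where $g_A=0$. Thus $g_A\le CG_{\tilde\phi}$ in $V$, by the maximum principle. Lemma \ref{compare}, applied in $O=\{|x|<1,\ t<\phi(x)+1/2\}$, shows that $\omega^A\le C\omega_{\tilde\phi}$ on $\Sigma$. Theorem \ref{periodic} for $\tilde\phi$ now gives $\int_\Sigma(k^A)^qd\sigma\le C$.
\end{proof}

The argument is local, and so it has the following consequence for bounded domains. We write $u^*$ for the nontangential maximal function of $u$.

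\begin{corollary}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a bounded Lipschitz domain with connected boundary. Suppose that near each boundary point it coincides, up to a rigid motion, with the domain above an $M$-Lipschitz graph. Let
$$\frac{\pi+6\alpha}{\pi+2\alpha}<p<2,\qquad q=\frac p{p-1}.$$
Then the harmonic function $u$ with boundary data $f$ satisfies
$$\|u^*\|_{L^p(\partial\Omega)}\le C\|f\|_{L^p(\partial\Omega)}\quad\text{and}\quad\|(\nabla u)^*\|_{L^q(\partial\Omega)}\le C\|f\|_{W^{1,q}(\partial\Omega)},$$
where $C$ depends only on $\Omega$ and $p$.
\end{corollary}

\begin{proof}
We have $2<q<\frac32+\frac\pi{4\alpha}$. The preceding proof, applied in the coordinate patches, gives \eqref{RH} on all sufficiently small surface balls. The reverse H\"older inequality with exponent $q$ is equivalent to the solvability of the Dirichlet problem in $L^p$, which is the first estimate; see \cite[Section 1.7]{Ke2}. By the theorem of Kilty and Shen \cite{KS}, the latter is equivalent to the solvability of the regularity problem in $L^q$, which is the second estimate.
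\end{proof}

\section{Proof of Theorem \ref{generic}}\label{sec4}

In this section $n=2$, until the last paragraph. For $|\xi|<M$, put $v_\xi=(-\xi,1)$. A \emph{pattern at} $\xi$ is a smooth function $\psi$ on $\R^2$, periodic with respect to some lattice, such that $\max|\xi+\nabla\psi|<M$. For $\phi(y)=\xi\cdot y+\psi(y)$, we write
$$P_{\xi,\psi}(y)=\nabla G_\phi(y,\phi(y)).$$
This function is periodic in $y$ and takes values in $\C_M$. Mean values over a period are denoted by $\langle\cdot\rangle$.

We will construct a function $F$ whose mean value can be increased, at every slope $\xi$, by inserting a suitable pattern. The insertion is controlled by the following compactness statement.

\begin{lemma}\label{compact}
Let $\phi(y)-\xi\cdot y$ be smooth and periodic, and let smooth functions $\phi_j$ converge to $\phi$ in $C^3_{\rm loc}$. Let $g_j$ be harmonic in $\Omega_{\phi_j}$ and vanish continuously on its boundary. Suppose that there are $a>0$ and $K<\infty$ such that, for every $R$,
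$$\limsup_{j\to\infty}\ \sup_{\Omega_{\phi_j}\cap B(0,R)}|g_j-a\ell_\xi|\le K .$$
Then $\nabla g_j(y,\phi_j(y))\to a\nabla G_\phi(y,\phi(y))$ locally uniformly in $y$.
\end{lemma}

\begin{proof}
By the boundary Schauder estimates \cite[Chapter 6]{GT}, the functions $(y,s)\mapsto g_j(y,\phi_j(y)+s)$ are bounded in $C^2$ on compact subsets of $\{s\ge0\}$, for large $j$. Every $C^1_{\rm loc}$ limit of a subsequence defines a harmonic function in $\Omega_\phi$ which vanishes on the boundary and differs from $a\ell_\xi$ by at most $K$. By uniqueness, this function is $aG_\phi$.
\end{proof}

If $\phi(y)=\xi\cdot y+\psi(y)$, then $|G_\phi-\ell_\xi|\le\|\psi\|_\infty$ in $\Omega_\phi$. The lemma therefore shows that, for fixed $\psi$, the vector $P_{\xi,\psi}(y)$ is jointly continuous in $\xi$ and $y$.

Put $s=\pi/(2\alpha)>1$. For small $\delta\ge0$, define on $\C_M$
$$U_\delta(v)=|v|^{s-\delta}\Big(\cos\big((s-2\delta)\theta+4\delta\big)\Big)_+,\qquad F_\delta(v)=\frac{|v|^2}{v_t}\,U_\delta(v),$$
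where $\theta$ is again the angle between $v$ and $\be$. By \eqref{bdry}, we have $F_\delta(\nabla G)\,dx=U_\delta(\nabla G)\,d\omega_\phi$ on the boundary. The function $U_0=\re(v_t+i|v'|)^s$ is the planar Bellman function at the critical exponent. The next lemma shows that it fails in $\R^3$.

\begin{lemma}\label{cubic}
There is a pattern $\psi_0$ at $\xi=0$ such that $\langle F_0(P_{0,\psi_0})\rangle>1=F_0(\be)$.
\end{lemma}

\begin{proof}
Let $\psi=\cos x_1+\cos x_2+\cos(x_1+x_2)$ and $\phi=\tau\psi$, where $|\tau|$ is small. The harmonic extension of $\psi$ is
$$\tilde\psi(x,t)=e^{-t}(\cos x_1+\cos x_2)+e^{-\sqrt2t}\cos(x_1+x_2).$$
Put $\Lambda=-\partial_t\tilde\psi(\cdot,0)=\cos x_1+\cos x_2+\sqrt2\cos(x_1+x_2)$. The function $G_\phi-t+\tau\tilde\psi$ is bounded and harmonic in $\Omega_\phi$, and its boundary values are $O(\tau^2)$ in $C^3$. By the maximum principle and the Schauder estimates,
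\begin{equation}\label{first}
\nabla G_\phi=(-\tau\nabla\psi,\ 1+\tau\Lambda)+O(\tau^2)\qquad\text{uniformly on the boundary.}
\end{equation}

Write $z=h-1+i|\nabla_xG_\phi|$, and let $\E$ denote integration over $\Gamma$ with respect to $\omega_\phi/|Q|$. Formula \eqref{green}, with $U=1$ and $U=v_t$, gives $\E1=1$ and $\E\re z=0$. Moreover, $\re(1+z)^{-1}=h/|\nabla G_\phi|^2$, so \eqref{bdry} gives $\E\re(1+z)^{-1}=1$. Expanding the last identity in powers of $z=O(\tau)$, we find that
$$\E\re z^2=\E\re z^3+O(\tau^4).$$
Since $\binom s2+\binom s3=s(s^2-1)/6$, it follows that
$$\langle F_0(P_{0,\tau\psi})\rangle=\E\re(1+z)^s=1+\frac{s(s^2-1)}6\,\E\re z^3+O(\tau^4).$$
By \eqref{first} and \eqref{bdry},
$$\E\re z^3=\tau^3\big\langle\Lambda^3-3\Lambda|\nabla\psi|^2\big\rangle+O(\tau^4).$$
We have $\langle\Lambda^3\rangle=6\sqrt2\,\langle\cos x_1\cos x_2\cos(x_1+x_2)\rangle=3/\sqrt2$. The part of $|\nabla\psi|^2$ with the same frequencies as $\Lambda$ is $\cos x_1+\cos x_2$, so $\langle\Lambda|\nabla\psi|^2\rangle=1$. The coefficient of $\tau^3$ is thus $3/\sqrt2-3<0$. We may take $\psi_0=\tau\psi$ with a small negative $\tau$.
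\end{proof}

As $\delta\to0$, the functions $F_\delta$ converge to $F_0$ uniformly on compact subsets of $\C_M$. We fix $\delta>0$ so small that
\begin{equation}\label{gain0}
\langle F_\delta(P_{0,\psi_0})\rangle>F_\delta(\be)>0,\qquad q:=s+1-\delta>2 .
\end{equation}
We also require that $4\delta<\pi/2$ and $2\delta<s$, and we write $F=F_\delta$. This function is continuous, nonnegative and homogeneous of degree $q$. It is positive exactly when $\theta<\theta_1$, where
$$\theta_1=\frac{\pi/2-4\delta}{s-2\delta}<\alpha .$$

\begin{lemma}\label{gain}
There is $\eta>0$ with the following property. Every point of the disc $\{|\xi|<M\}$ has a neighborhood $\mathcal O$ and a function $\psi$ such that, for all $\xi\in\mathcal O$, $\psi$ is a pattern at $\xi$ and
\begin{equation}\label{gainin}
\langle F(P_{\xi,\psi})\rangle\ge(1+\eta)F(v_\xi).
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|>\tan\theta_1$ we can take $\psi=0$, since both sides then vanish. By continuity and compactness, it remains to find, for each $\xi$ with $|\xi|\le\tan\theta_1$, a pattern such that $\langle F(P_{\xi,\psi})\rangle>F(v_\xi)$. For $\xi=0$ this is \eqref{gain0}. Otherwise we may rotate the coordinates and assume that $\xi=(\tan\theta,0)$, with $0<\theta\le\theta_1$.

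For small $\tau>0$, consider the map
$$\Psi(\zeta)=e^{i\theta}\big(\zeta-i\tau e^{i\zeta}\big),\qquad\operatorname{Im}\zeta\ge0 .$$
Its derivative $e^{i\theta}(1+\tau e^{i\zeta})$ has argument in a compact subinterval of $(-\alpha,\alpha)$. Hence $\Psi$ maps the upper half-plane conformally onto the domain $\{x_1+it:t>x_1\tan\theta+\psi(x_1)\}$, where $\psi$ is a pattern at $\xi$ with period $2\pi\cos\theta$. The corresponding Green function is $G=\sec\theta\,\operatorname{Im}\Psi^{-1}(x_1+it)$. At the boundary point $\Psi(\zeta)$, with $\zeta\in\R$, we have
$$\partial_tG+i\partial_{x_1}G=\frac{z_0}{1+\tau e^{i\zeta}},\qquad z_0=1-i\tan\theta,$$
and $|\nabla G|\,|\Psi'|=\sec\theta$. Let $W(z)=U_\delta(\operatorname{Im}z,0,\re z)$. It follows that
$$\langle F(P_{\xi,\psi})\rangle=\frac{\sec^2\theta}{2\pi}\int_0^{2\pi}W\Big(\frac{z_0}{1+\tau e^{i\zeta}}\Big)d\zeta,\qquad F(v_\xi)=\sec^2\theta\;W(z_0).$$
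In the region $0<|\arg z|<\theta_1$,
$$\Delta W=\big((s-\delta)^2-(s-2\delta)^2\big)|z|^{-2}W>0 .$$
If $\theta<\theta_1$ and $\tau$ is small, the required inequality is therefore the strict sub-mean value property. If $\theta=\theta_1$, then $W(z_0)=0$, while the integrand is nonnegative and is positive on an arc.
\end{proof}

Let $\mathcal S$ be the set of smooth $\phi\in\mathcal L$ with $\max|\nabla\phi|<M$. It is dense in $\mathcal L$, as one sees by mollifying and multiplying by a factor slightly smaller than $1$. For $\phi\in\mathcal S$, put
$$\mathcal J(\phi)=\int_{[0,1]^2}F\big(\nabla G_\phi(x,\phi(x))\big)\,dx .$$
The integrand is positive at the critical points of $\phi$, so $\mathcal J(\phi)>0$.

\begin{lemma}\label{insert}
Every $\phi\in\mathcal S$ is the uniform limit, as $\rho\to0$, of functions $\phi_\rho\in\mathcal S$ such that $\liminf_{\rho\to0}\mathcal J(\phi_\rho)\ge(1+\eta/2)\mathcal J(\phi)$.
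\end{lemma}

\begin{proof}
Write $h(x)=\partial_tG_\phi(x,\phi(x))$. Divide $[0,1]^2$ into closed squares $Q_i$ so small that each set $\nabla\phi(Q_i)$ lies in one of the neighborhoods from Lemma \ref{gain}. Let $\psi_i$ be the corresponding pattern. Choose closed squares $Q_i'$ in the interior of $Q_i$ such that
\begin{equation}\label{most}
(1+\eta)\sum_i\int_{Q_i'}h^qF(v_{\nabla\phi})\,dx\ge(1+\eta/2)\mathcal J(\phi).
\end{equation}
Take smooth functions $0\le\chi_i\le1$, supported in the interior of $Q_i$ and equal to $1$ near $Q_i'$. Define
$$\phi_\rho(x)=\phi(x)+\rho\sum_i\chi_i(x)\psi_i(x/\rho),\qquad x\in[0,1]^2,$$
and extend $\phi_\rho$ periodically. On $Q_i$, up to an error $O(\rho)$, the gradient $\nabla\phi_\rho$ is a convex combination of $\nabla\phi(x)$ and $\nabla\phi(x)+\nabla\psi_i(x/\rho)$. Hence $\phi_\rho\in\mathcal S$ for small $\rho$. Also, $\|\phi_\rho-\phi\|_\infty\le K\rho$, where $K=\max_i\|\psi_i\|_\infty$.

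We claim that, uniformly for $x\in Q_i'$,
\begin{equation}\label{twoscale}
\nabla G_{\phi_\rho}(x,\phi_\rho(x))-h(x)P_{\nabla\phi(x),\psi_i}(x/\rho)\longrightarrow0\qquad\text{as }\rho\to0 .
\end{equation}
By compactness, it suffices to check this along sequences $\rho_j\to0$ and $x_j\to x_0$ in $Q_i'$ for which $x_j/\rho_j$ converges to some $y_0$ modulo the lattice of $\psi_i$. Put $\xi=\nabla\phi(x_0)$, $a=h(x_0)$, $Z_j=(x_j,\phi(x_j))$ and
$$g_j(Z)=\rho_j^{-1}G_{\phi_{\rho_j}}(Z_j+\rho_jZ).$$
The function $g_j$ is harmonic above the graph of $y\mapsto\rho_j^{-1}(\phi_{\rho_j}(x_j+\rho_jy)-\phi(x_j))$ and vanishes on it. These graphs converge in $C^3_{\rm loc}$ to that of $\xi\cdot y+\psi_i(y_0+y)$. Since $G_\phi$ is smooth up to the boundary, $\rho_j^{-1}G_\phi(Z_j+\rho_jZ)\to a(\ell_\xi(Z))_+$ locally uniformly. By \eqref{sandwich}, on bounded sets,
$$a(\ell_\xi-K)_+-o(1)\le g_j\le a(\ell_\xi+K)_++o(1).$$
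On bounded parts of the rescaled domains we have $\ell_\xi\ge-K-o(1)$, and hence $|g_j-a\ell_\xi|\le aK+o(1)$. Lemma \ref{compact}, at $y=0$, shows that the first term in \eqref{twoscale} tends to $aP_{\xi,\psi_i}(y_0)$. So does the second, and the claim follows.

The function $h(x)^qF(P_{\nabla\phi(x),\psi_i}(y))$ is continuous in $(x,y)$ and periodic in $y$. By \eqref{twoscale}, periodic averaging and the inequality $F\ge0$,
$$\liminf_{\rho\to0}\mathcal J(\phi_\rho)\ge\sum_i\int_{Q_i'}h(x)^q\big\langle F(P_{\nabla\phi(x),\psi_i})\big\rangle\,dx .$$
Now apply \eqref{gainin} and \eqref{most}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $q$ be given by \eqref{gain0}, so that $2<q<1+\pi/(2\alpha)$. For $j\ge1$, let $\mathcal L_j$ consist of those $\phi\in\mathcal L$ for which the projection of $\omega_\phi$ to the torus $\R^2/\Z^2$ has a density of $L^q(dx)$ norm at most $j$. These sets are closed, because $\omega_\phi$ depends continuously on $\phi$ in the vague topology. Their union is the set in the statement.

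Suppose that some $\mathcal L_j$ contains an open ball $\mathcal B$. We have $F(v)\le(|v|^2/v_t)^q$, so \eqref{bdry} gives $\mathcal J\le j^q$ on $\mathcal B\cap\mathcal S$. Thus $S=\sup_{\mathcal B\cap\mathcal S}\mathcal J$ is positive and finite. But Lemma \ref{insert} gives $S\ge(1+\eta/2)S$, which is a contradiction. Hence every $\mathcal L_j$ is nowhere dense.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{mainin}]
Let $q$ be as above. By Baire's theorem, there is $\phi\in\mathcal L$ with $k_\phi\notin L^q(\Gamma,\sigma)$. For any $n\ge2$, regard $\phi$ as a function on $\R^n$ which depends only on $x_1$ and $x_2$. The function $G_\phi$ is then independent of the other horizontal variables, so we still have $k_\phi\notin L^q(\Gamma,\sigma)$. Choose $\Sigma$ and $A$ as in \eqref{RH}, with $\overline\Gamma\subset\Sigma$.

The boundary Harnack principle \cite{An,Da1} states that two positive harmonic functions in a Lipschitz domain, vanishing continuously on a boundary neighborhood of a point, are comparable near that point. Hence $G_\phi\le Cg_A$ in a neighborhood of $\overline\Gamma$. Lemma \ref{compare} gives $k_\phi\le Ck^A$ on $\Gamma$, and so $k^A\notin L^q(\Sigma,\sigma)$. Therefore $q_n(M)\le q<1+\pi/(2\alpha)$, which completes the proof of Theorem \ref{main}.
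\end{proof}

\end{document}
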